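\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\tens}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rmod}{R\text{-}\mathrm{Mod}}
\newcommand{\Hom}{\mathrm{Hom}_R}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\rc}[1]{\mathcal{M}^{#1}}
\newcommand{\lc}[1]{{}^{#1}\mathcal{M}}
\newcommand{\fl}[1]{\mathcal{F}^{#1}}
\newcommand{\adm}[1]{\mathcal{A}(#1)}
\newcommand{\ct}[1]{\mathbin{\Box_{#1}}}
\newcommand{\xra}{\xrightarrow}

\begin{document}
\title{Flat Comodules and the Morita-Takeuchi Theorem for Coalgebras over Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
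\maketitle

\begin{abstract}
We give a short proof of Al-Takhman's characterization of Morita-Takeuchi
equivalence for flat coalgebras over a commutative ring, including its
left-right symmetry. Left comodules are identified with certain functors on the
flat right comodules. This one description yields the symmetry and both the
necessity and the sufficiency of the faithful coflatness condition. No iterated
cotensor product is needed.
\end{abstract}

\noindent\emph{Keywords}: flat comodule, cotensor product, cohom functor,
Morita-Takeuchi equivalence.

\section*{Introduction}

Equivalences between categories of comodules over a field were determined by
M.~Takeuchi \cite{Tak}. K.~Al-Takhman \cite[Theorem 5.5]{AlT} extended the result
to flat coalgebras $C$, $D$ over any commutative ring. Their categories of right
comodules are equivalent exactly when their categories of left comodules are, and
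exactly when $C$ is the coendomorphism coalgebra of a quasi-finite, faithfully
coflat injector over $D$. This article gives a simpler proof of that theorem under
the same hypotheses.

Over a ring the cotensor product need not be associative, and much of the proof in
\cite{AlT} deals with this. To pass from right to left comodules, one proves that
certain cotensor products are pure and applies an associativity criterion. To
construct an equivalence from a comodule $X$, one represents the cohom functor by a
second bicomodule $h_D(X,D)$, shows that two bicolinear maps are bijective, and
proves another purity statement in order to move brackets. The extensions to corings
by T.~Brzezi\'nski and R.~Wisbauer \cite{BW} and by M.~Zarouali-Darkaoui \cite{Zar}
also work with pairs of cotensor functors. J.~G\'omez-Torrecillas and J.~Vercruysse
\cite{GV} outline a derivation from Galois theory in bicategories, with the
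representation of equivalences by cotensor functors as an input.

We replace these steps by one observation (Theorem \ref{rep}): \emph{the left
$C$-comodules are the functors on $R$-flat right $C$-comodules that commute with
tensoring by flat modules and are left exact on universally exact sequences.} This
description is invariant under equivalences of right comodule categories, so the
left categories are equivalent as well. It also turns $X\ct{D}-$ into evaluation at
$X$. If $X$ is faithfully coflat, a functor of this kind that vanishes at $X$ is
therefore zero. Applied to the kernel of the unit of the cohom adjunction, this
embeds every comodule in one of the form $W\tens X$, and the equivalence follows.

Several ingredients are borrowed. Theorem \ref{rep} is a variant of the
Eilenberg-Watts theorem for comodules, and its proof is the usual computation of
\cite[Proposition 2.1]{Tak} and \cite[Theorem 4.5]{AlT}. Over a field it is
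Takeuchi's result; see \cite[Section 2]{SS} for its formulation as an equivalence of
categories, its relation to a theorem of Pareigis, and the direct definition of the
maps $\lambda$ used below. Flat comodules have been studied as an exact category by
L.~Positselski \cite{Pos}. Lemma \ref{lift} is the standard construction of the
coendomorphism coalgebra and the comparison functor. Proposition \ref{comp} uses the
argument of Beck's theorem \cite[VI.7]{Mac}, whose role in this subject is explained
in \cite{Gom,GV}. Our contribution is the choice of a class of functors which is
invariant under equivalences and accounts for exactly the left comodules, flat or
not, together with its use in Corollary \ref{sym} and Lemma \ref{embed}. The borrowed
arguments are written out, so none of these results is assumed.

Section \ref{s1} recalls the definitions. Section \ref{s2} describes left comodules
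as functors, section \ref{s3} treats the cohom functor, and section \ref{s4} contains
the main theorem (Theorem \ref{main}).

Throughout, $R$ is a commutative ring with unity and $\tens=\tens_R$. As in
\cite{AlT}, coalgebras are flat over $R$, and functors, in particular equivalences,
are $R$-linear. We identify $R\tens W$ and $W\tens R$ with $W$.

\section{Notations and Preliminaries}\label{s1}

\textbf{Comodules} : We write $\rc{C}$ and $\lc{C}$ for the categories of right and
left comodules over a coalgebra $(C,\Delta,\varepsilon)$, $\varrho_M$ for a coaction,
and $\Com_C$ for the colinear maps. Since $C$ is flat, these categories are abelian,
with kernels and cokernels computed in $\rmod=\rc{R}$. For $W\in\rmod$ and
$M\in\rc{C}$, the module $W\tens M$ has the coaction $\id\tens\varrho_M$, and each
$w\in W$ gives a colinear map $\iota_w:M\to W\tens M$, $m\mapsto w\tens m$. There are
the usual natural bijections
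\begin{align}
\Hom(M,W)&\cong\Com_C(M,W\tens C), & g&\mapsto(g\tens\id)\varrho_M,\label{cofree}\\
\Com_C(W\tens M,M')&\cong\Hom(W,\Com_C(M,M')), & f&\mapsto[w\mapsto f\iota_w].
\label{tensor}
\end{align}
The inverse of \eqref{cofree} is $f\mapsto(\id\tens\varepsilon)f$. The sequence of
comodules
\begin{equation}\label{std}
0\to M\xra{\ \varrho_M\ }M\tens C
\xra{\ \varrho_M\tens\id-\id\tens\Delta\ }M\tens C\tens C
\end{equation}
is exact. Indeed, it is a complex, $\id\tens\varepsilon$ is a left inverse of
$\varrho_M$, and applying $\id\tens\id\tens\varepsilon$ shows that any $z$ in the
kernel of the last map equals $\varrho_M((\id\tens\varepsilon)z)$.

\smallskip\noindent
\textbf{Cotensor products} : For $M\in\rc{C}$ and $N\in\lc{C}$ put
\[
M\ct{C}N=\Ker(\varrho_M\tens\id-\id\tens\varrho_N:M\tens N\to M\tens C\tens N).
\]
We call $M$ \emph{faithfully coflat} if $M\ct{C}-:\lc{C}\to\rmod$ is exact and
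faithful.

\smallskip\noindent
\textbf{Quasi-finite comodules} : A comodule $X\in\rc{D}$ is \emph{quasi-finite} if
$-\tens X:\rmod\to\rc{D}$ has a left adjoint $h=h_D(X,-)$, the \emph{cohom functor}.
Equivalently, for each $M\in\rc{D}$ there are a module $h(M)$ and a colinear map
$\eta_M:M\to h(M)\tens X$ such that
\begin{equation}\label{adj}
\Hom(h(M),W)\to\Com_D(M,W\tens X),\qquad g\mapsto g^\sharp:=(g\tens\id)\eta_M,
\end{equation}
is bijective for all $W$. For $f:M\to M'$ one has $h(f)^\sharp=\eta_{M'}f$, so $h$ is
$R$-linear. Such an $X$ is $R$-flat, because a right adjoint is left exact.

\smallskip\noindent
\textbf{Injectors} : We call $X$ an \emph{injector} if $W\tens X$ is injective in
$\rc{D}$ for every injective $R$-module $W$. The cohom functor of a quasi-finite
injector is exact, since $\Hom(h(-),Q)\cong\Com_D(-,Q\tens X)$ is exact for an
injective cogenerator $Q$ of $\rmod$.

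\smallskip\noindent
\textbf{Coendomorphism coalgebras} : For quasi-finite $X$, the \emph{coendomorphism
coalgebra} $e_D(X)$ is the module $h(X)$ with the structure maps determined through
\eqref{adj} by
\begin{equation}\label{coend}
(\Delta\tens\id)\eta_X=(\id\tens\eta_X)\eta_X,\qquad
(\varepsilon\tens\id)\eta_X=\id_X .
\end{equation}
The coalgebra axioms are checked in Lemma \ref{lift}. The corresponding notions for
left comodules are obtained by reversing the order of all tensor factors.

\section{Functors on Flat Comodules}\label{s2}

Let $\fl{C}$ be the full subcategory of $\rc{C}$ formed by the comodules that are flat
over $R$. For a functor $T$ from $\rc{C}$ or $\fl{C}$ to $\rc{D}$, define
\[
\lambda_{W,M}=\lambda^T_{W,M}:W\tens T(M)\to T(W\tens M),\qquad
w\tens t\mapsto T(\iota_w)(t).
\]
This map is well defined because $T$ is linear, and it is $D$-colinear because each
$T(\iota_w)$ is. When the domain of $T$ is $\fl{C}$, the modules in the subscripts of
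$\lambda$ are understood to be flat.

\begin{lem}\label{lambda}
\begin{enumerate}[(1)]
\item The map $\lambda^T_{W,M}$ is natural in $W$, $M$ and $T$, and
$\lambda_{R,M}=\id$. For a composite functor,
$\lambda^{TF}_{W,M}=T(\lambda^F_{W,M})\,\lambda^T_{W,F(M)}$.
\item If $f:M\to V\tens M'$ is colinear and $T(f)=\lambda_{V,M'}f'$ for a linear map
$f'$, then
\[
T(\id_W\tens f)\,\lambda_{W,M}=\lambda_{W\tens V,M'}\,(\id_W\tens f').
\]
\item If $T:\rc{C}\to\rc{D}$ has a right adjoint, every $\lambda_{W,M}$ is bijective.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Evaluate on $w\tens t$.

(2) Let $j:V\to W\tens V$ be $v\mapsto w\tens v$. Then
$(\id\tens f)\iota_w=(j\tens\id)f$, so the left side sends $w\tens t$ to
$T(j\tens\id)\lambda_{V,M'}f'(t)=\lambda_{W\tens V,M'}(w\tens f'(t))$.

(3) Let $G$ be the right adjoint. For $L\in\rc{D}$, the adjunction and \eqref{tensor}
give
\begin{align*}
\Com_D(T(W\tens M),L)&\cong\Hom(W,\Com_C(M,G(L)))\\
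&\cong\Hom(W,\Com_D(T(M),L))\cong\Com_D(W\tens T(M),L).
\end{align*}
The composite is $f\mapsto f\lambda_{W,M}$, so Yoneda's lemma applies.
\end{proof}

A sequence $M_\bullet=(0\to M_0\to M_1\to M_2)$ is \emph{universally exact} if
$W\tens M_\bullet$ is exact for every $R$-module $W$. The sequence \eqref{std} is an
example, since tensoring it with $W$ gives the same sequence for $W\tens M$.

\begin{defn}
A functor $T:\fl{C}\to\rmod$ is \emph{admissible} if
\begin{enumerate}[(a)]
\item $\lambda_{W,M}$ is bijective for all flat $W$ and all $M\in\fl{C}$;
\item $T(M_\bullet)$ is exact for every universally exact sequence $M_\bullet$ in
$\fl{C}$.
\end{enumerate}
We write $\adm{C}$ for the category of admissible functors and natural
transformations.
\end{defn}

\begin{lem}\label{examples}
\begin{enumerate}[(1)]
\item If $S:\rc{C}\to\rmod$ is exact and has a right adjoint, then $S(-)\tens V$ is
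admissible for every $R$-module $V$. By \eqref{cofree}, this applies when $S$ is the
forgetful functor.
\item The kernel of a natural transformation between admissible functors is
admissible.
\end{enumerate}
In particular, $-\ct{C}N$ is admissible for every $N\in\lc{C}$.
\end{lem}

\begin{proof}
(1) The map in (a) is $\lambda^S_{W,M}\tens\id_V$, which is bijective by Lemma
\ref{lambda}(3). The same lemma gives $S(M_\bullet)\tens V\cong S(V\tens M_\bullet)$,
which proves (b).

(2) Condition (a) passes to the kernel because tensoring with a flat module preserves
kernels. Condition (b) does so because kernels commute with kernels.
\end{proof}

We now show that there are no other admissible functors.

\begin{thm}\label{rep}
For $T\in\adm{C}$, the map $\lambda_{C,C}^{-1}T(\Delta)$ makes $T(C)$ a left
$C$-comodule, and $T\cong-\ct{C}T(C)$. The functors $T\mapsto T(C)$ and
$N\mapsto-\ct{C}N$ are inverse equivalences between $\adm{C}$ and $\lc{C}$.
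\end{thm}

\begin{proof}
Put $N=T(C)$. For $M\in\fl{C}$ let
$\theta_M=\lambda_{M,C}^{-1}T(\varrho_M):T(M)\to M\tens N$, and put
$\varrho_N=\theta_C$. Apply $T$ to \eqref{std}, and identify the last two terms by
means of $\lambda_{M,C}$ and $\lambda_{M\tens C,C}$. By (b) and Lemma
\ref{lambda}(1),(2), we obtain the exact sequence
\begin{equation}\label{watts}
0\to T(M)\xra{\ \theta_M\ }M\tens N
\xra{\ \varrho_M\tens\id-\id\tens\varrho_N\ }M\tens C\tens N .
\end{equation}
For $M=C$, the vanishing of the composite says that $\varrho_N$ is coassociative. By
naturality of $\lambda$ we also have
$(\varepsilon\tens\id)\varrho_N=T((\varepsilon\tens\id)\Delta)=\id$. So $N$ is a left
comodule, and \eqref{watts} gives $T(M)\cong M\ct{C}N$. Since $\theta_M$ is natural in
$M$ and $T$, the assignment $T\mapsto T(C)$ is a functor to $\lc{C}$ and the
isomorphism is natural in both variables.

Conversely, let $N\in\lc{C}$ and $T=-\ct{C}N$. As $T$ is a subfunctor of $-\tens N$,
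the coaction on $T(C)=C\ct{C}N$ is the restriction of $\Delta\tens\id$. By the
left-hand version of \eqref{std}, $\varrho_N$ is an isomorphism of left comodules from
$N$ onto $T(C)$, and it is natural in $N$.
\end{proof}

\begin{cor}\label{sym}
Let $F:\rc{C}\to\rc{D}$ be an equivalence. Then $\lc{D}$ and $\lc{C}$ are equivalent,
and the $D$-comodule $F(C)$ is faithfully coflat.
\end{cor}

\begin{proof}
The functor $F$ is exact, and $W\tens F(M)\cong F(W\tens M)$ naturally in $W$ and $M$
by Lemma \ref{lambda}. Hence $F$ preserves flat comodules and universally exact
sequences. With the formula for $\lambda^{TF}$, this shows that $TF\in\adm{C}$
whenever $T\in\adm{D}$. The same applies to an inverse of $F$, so $T\mapsto TF$ is an
equivalence $\adm{D}\to\adm{C}$. Theorem \ref{rep} now gives an equivalence
\[
\lc{D}\simeq\adm{D}\simeq\adm{C}\simeq\lc{C},\qquad N\mapsto F(C)\ct{D}N .
\]
Its composite with the forgetful functor $\lc{C}\to\rmod$ is exact and faithful.
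\end{proof}

\section{The Cohom Functor}\label{s3}

In this section $X\in\rc{D}$ is a quasi-finite injector, $h$ is its cohom functor, and
$E=e_D(X)$. The module $E$ is flat, since $-\tens E\cong h(-\tens X)$ is exact.

\begin{lem}\label{lift}
$E$ is a coalgebra, and $h$ lifts to an exact functor $K:\rc{D}\to\rc{E}$ with
$K(X)=E$. For all $W\in\rmod$ and $M\in\rc{D}$, the map
$\lambda_{W,X}:W\tens E\to K(W\tens X)$ is an isomorphism of comodules, and
\begin{equation}\label{ff}
K:\Com_D(M,W\tens X)\to\Com_E(K(M),K(W\tens X))
\end{equation}
is bijective.
\end{lem}

\begin{proof}
Define $\sigma_M:h(M)\to h(M)\tens E$ by $\sigma_M^\sharp=(\id\tens\eta_X)\eta_M$, so
that $\sigma_X=\Delta$. For a colinear map $f:M\to M'$, this definition and
\eqref{coend} give
\begin{gather*}
((\sigma_M\tens\id)\sigma_M)^\sharp
 =(\id\tens\id\tens\eta_X)(\id\tens\eta_X)\eta_M
 =((\id\tens\Delta)\sigma_M)^\sharp,\\
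((\id\tens\varepsilon)\sigma_M)^\sharp=\eta_M=\id^\sharp,\qquad
((\varepsilon\tens\id)\Delta)^\sharp=\eta_X=\id^\sharp,\\
(\sigma_{M'}h(f))^\sharp=(\id\tens\eta_X)\eta_{M'}f=((h(f)\tens\id)\sigma_M)^\sharp .
\end{gather*}
Since $\sharp$ is injective, $E$ is a coalgebra and $K(M)=(h(M),\sigma_M)$ defines a
functor to $\rc{E}$. It is exact because $h$ is. The colinear map
$\lambda=\lambda^K_{W,X}$ has underlying map $\lambda^h_{W,X}$, so it is bijective by
Lemma \ref{lambda}(3).

By means of $\lambda$ and \eqref{cofree}, identify the target of \eqref{ff} with
$\Hom(h(M),W)$. Then \eqref{ff} sends $f$ to
$g=(\id\tens\varepsilon)\lambda^{-1}h(f)$. Naturality of $\eta$ with respect to the
maps $\iota_w$ gives $\eta_{W\tens X}=(\lambda\tens\id)(\id\tens\eta_X)$, and so
\[
g^\sharp=((\id\tens\varepsilon)\lambda^{-1}\tens\id)\,\eta_{W\tens X}f
=(\id\tens\varepsilon\tens\id)(\id\tens\eta_X)f=f .
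\]
Thus \eqref{ff} is the inverse of the bijection \eqref{adj}.
\end{proof}

The next lemma is the second use of Theorem \ref{rep}. Its hypothesis holds when $X$
is faithfully coflat.

\begin{lem}\label{embed}
Assume that $X\ct{D}N\neq0$ for every nonzero $N\in\lc{D}$. Then every right
$D$-comodule embeds in one of the form $W\tens X$.
\end{lem}

\begin{proof}
Fix an $R$-module $V$, and for $M\in\fl{D}$ put
\[
T(M)=\Ker\bigl(\id\tens\eta_M:V\tens M\to V\tens h(M)\tens X\bigr).
\]
This functor is admissible by Lemma \ref{examples}. By \eqref{coend} the map $\eta_X$
has a left inverse, so $T(X)=0$. Theorem \ref{rep} gives $X\ct{D}T(D)\cong T(X)=0$,
whence $T(D)=0$. Thus $\id_V\tens\eta_D$ is injective for every $V$. For any
$L\in\rc{D}$, taking $V=L$ yields the colinear embedding
\[
L\xra{\ \varrho_L\ }L\tens D\xra{\ \id\tens\eta_D\ }(L\tens h(D))\tens X.\qedhere
\]
\end{proof}

\begin{prop}\label{comp}
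Under the hypothesis of Lemma \ref{embed}, $K:\rc{D}\to\rc{E}$ is an equivalence.
\end{prop}

\begin{proof}
Let $M,M'\in\rc{D}$. Two applications of Lemma \ref{embed} give an exact sequence
$0\to M'\to W_0\tens X\to W_1\tens X$. The functors $\Com_D(M,-)$ and
$\Com_E(K(M),K(-))$ are left exact. By \eqref{ff}, the transformation between them
induced by $K$ is bijective at $W_0\tens X$ and $W_1\tens X$, hence at $M'$. So $K$ is
fully faithful.

By \eqref{std}, any $L\in\rc{E}$ is the kernel of a colinear map from
$L\tens E\cong K(L\tens X)$ to $L\tens E\tens E\cong K(L\tens E\tens X)$. Since $K$ is
full, this map has the form $K(u)$. Since $K$ is exact, $L\cong K(\Ker\,u)$.
\end{proof}

\section{Equivalences of Comodule Categories}\label{s4}

We can now prove \cite[Theorem 5.5]{AlT}. In condition (5) we write $e_C(Y)$ for the
misprinted $e_C(X)$ of the arXiv version.

\begin{thm}\label{main}
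For flat $R$-coalgebras $C$ and $D$, the following conditions are equivalent.
\begin{enumerate}[(1)]
\item $\rc{C}$ and $\rc{D}$ are equivalent.
\item $\lc{C}$ and $\lc{D}$ are equivalent.
\item Some $C$-$D$-bicomodule $X$ is a quasi-finite, faithfully coflat injector in
$\rc{D}$, with $e_D(X)\cong C$ as coalgebras.
\item Some $C$-$D$-bicomodule $X$ is a quasi-finite, faithfully coflat injector in
$\lc{C}$, with $e_C(X)\cong D$ as coalgebras.
\item Some $D$-$C$-bicomodule $Y$ is a quasi-finite, faithfully coflat injector in
$\rc{C}$, with $e_C(Y)\cong D$ as coalgebras.
\item Some $D$-$C$-bicomodule $Y$ is a quasi-finite, faithfully coflat injector in
$\lc{D}$, with $e_D(Y)\cong C$ as coalgebras.
\end{enumerate}
\end{thm}

\begin{proof}
(3)$\Rightarrow$(1). Proposition \ref{comp} gives
$\rc{D}\simeq\rc{e_D(X)}\simeq\rc{C}$.

(1)$\Rightarrow$(2) and (3). Let $F:\rc{C}\to\rc{D}$ be an equivalence and put
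$X=F(C)$. By Corollary \ref{sym}, condition (2) holds and $X$ is faithfully coflat.
For $M\in\rc{C}$ consider the $D$-colinear map
\[
\theta_M=\lambda_{M,C}^{-1}F(\varrho_M):F(M)\to M\tens X .
\]
The bijection \eqref{cofree}, followed by $f\mapsto\lambda_{W,C}^{-1}F(f)$, gives
natural bijections
\[
\Hom(M,W)\cong\Com_C(M,W\tens C)\cong\Com_D(F(M),W\tens X).
\]
By naturality of $\lambda$, the composite is $g\mapsto(g\tens\id)\theta_M$. Every
$D$-comodule is isomorphic to some $F(M)$. Hence $X$ is quasi-finite, and we may take
$h(X)=C$ and $\eta_X=\theta_C$. If $W$ is injective, the same bijections show that
$\Com_D(F(-),W\tens X)$ is exact, so $X$ is an injector.

The composite of $F$ with the forgetful functor is admissible by Lemma
\ref{examples}(1). By Theorem \ref{rep}, the $D$-colinear map $\theta_C$ is therefore
a left $C$-coaction, and $X$ is a $C$-$D$-bicomodule. The two axioms for this coaction
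say that the comultiplication and counit of $C$ satisfy the equations \eqref{coend}.
Thus $e_D(X)=C$ as coalgebras.

The rest follows by symmetry. Applied to the co-opposite coalgebras, what we have
proved gives (2)$\Rightarrow$(1) and (2)$\Leftrightarrow$(6). Interchanging $C$ and
$D$ gives (1)$\Leftrightarrow$(5) and (2)$\Leftrightarrow$(4).
\end{proof}

The description of the equivalences as cotensor functors was not needed above, but it
can be read off from the proofs.

\begin{cor}
\begin{enumerate}[(1)]
\item Every equivalence $F:\rc{C}\to\rc{D}$ is isomorphic to $-\ct{C}F(C)$.
\item Let $X\in\rc{D}$ be a quasi-finite injector with $X\ct{D}N\neq0$ for all nonzero
$N\in\lc{D}$, and let $E=e_D(X)$ coact on $X$ by $\eta_X$. Then
$-\ct{E}X:\rc{E}\to\rc{D}$ is an equivalence, and $X$ is faithfully coflat over $D$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The functor $F$ is exact and all the maps $\lambda^F_{W,M}$ are bijective. So for
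$T=F$ the derivation of \eqref{watts} is valid for every $M\in\rc{C}$, and the maps in
it are $D$-colinear.

(2) The formula for $\eta_{W\tens X}$ in the proof of Lemma \ref{lift}, with $W=E$,
gives $h(\eta_X)^\sharp=\eta_{E\tens X}\eta_X=(\lambda_{E,X}\Delta)^\sharp$. Hence
$K(\eta_X)=\lambda_{E,X}\Delta$. For $L\in\rc{E}$, Lemma \ref{lambda}(1),(2) now shows
that $K$ carries $\varrho_L\tens\id-\id\tens\eta_X$ to the last map of \eqref{std} for
$L$. Taking kernels, we get $K(L\ct{E}X)\cong L$ naturally in $L$. So $-\ct{E}X$ is
inverse to the equivalence $K$, and $X\cong E\ct{E}X$ is faithfully coflat by
Corollary \ref{sym}.
\end{proof}

\begin{rem}
The convention that equivalences are $R$-linear, made in \cite[Section 4]{AlT}, is
needed for Theorem \ref{main}. Let $k$ be a field and $R=k\times k$. The ideals
$C=k\times0$ and $D=0\times k$ are flat coalgebras with the inclusions as counits.
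Both comodule categories are additively equivalent to the category of $k$-vector
spaces, but the only $C$-$D$-bicomodule is $0$.
\end{rem}

\end{document}
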